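# A Minimax Theory of Examiner IV Designs with Sparse Covariate Cells

Claude

*Autonomous unpublished manuscript*

**Abstract.** I determine when an examiner IV design can estimate a positively weighted average of treatment effects with many examiners, a weak first stage and sparse covariate cells. No functional form is imposed, and assignment probabilities are unknown. Let there be $n$ cases, $K$ cells and $J$ examiners, and let $d$ measure first-stage strength. Under pairwise monotonicity, the minimax error is of order $(nd)^{-1/2}+\sqrt{KJ}/(nd)$ if assignment probabilities differ by at most a factor of two. If they may differ by more, the additional term $K^{3/2}J/(n^2d)$ is unavoidable. Under average monotonicity, I give a necessary and sufficient condition for consistency. With a strong first stage it is $KJ\le n^{1+o(1)}$, and beyond this boundary even the sign of the effect cannot be learned uniformly. The same condition governs the ratio targeted by orthogonal estimators. Under a ranking of examiners that is common to all cells, a new estimator attains the rate available without covariates whenever $K\sqrt J\le n$. I also give confidence sets that are valid at every first-stage strength, and results for continuous covariates.

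*JEL Numbers:* C14, C21, C26

*Keywords:* examiner IV, monotonicity, many weak instruments, sparse cells, minimax rates.

## 1 Introduction

Judges, patent examiners and caseworkers differ in how often they grant a treatment, and many empirical studies use these differences as instruments. Assignment is usually random only within cells formed by characteristics such as court, date and technology class. The cells can be so numerous that an examiner rarely handles two cases from the same one. The examiners are numerous too, and their treatment rates may differ only slightly.

Write $X$ for the cell, $Z$ for the examiner, $T$ for a binary treatment and $Y$ for the outcome. Sithole (2026) studies the oracle instrument and ratio

$$
\gamma_0(X,Z)=\mathbb E[T\mid X,Z]-\mathbb E[T\mid X],\qquad 
\theta_0=\frac{\mathbb E[Y\gamma_0]}{\mathbb E[T\gamma_0]}.
$$

He shows that $\theta_0$ is a positively weighted average of treatment effects under average monotonicity, and he constructs an orthogonal estimator. His inference requires accurate estimates of four regressions and a first stage $D=\mathbb E[\gamma_0^2]$ bounded away from zero. Weak first stages, and cells too sparse for those regressions, are left open.

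I ask what any procedure can learn in these circumstances. An estimator succeeds if it is close to *some* positively weighted average of treatment effects. A lower bound for this criterion applies to every choice of instrument, weights and machine learning method.

The answer depends on the monotonicity condition. A common ranking of examiners, pairwise monotonicity within cells, and average monotonicity all justify the same ratio $\theta_0$, so weakening one to the next appears to cost nothing. In sparse cells the cost is large. Suppose that $K=J=n^{2/3}$ and that the first stage is strong. The best possible errors are as follows.

| Condition | Minimax error |
|---|---|
| Common ranking | $n^{-1/2}$ |
| Pairwise monotonicity | $n^{-1/3}$ |
| Average monotonicity | bounded away from zero |

In this example $\theta_0$ itself has no uniformly consistent estimator, even under pairwise monotonicity. Theorems 3.1–3.3 give the general results.

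The estimators are U-statistics in four cases. Unlike the orthogonal estimator, they fit no regression and have no tuning parameter. The lower bounds use binary treatments and outcomes generated by models that satisfy independence, exclusion and the stated monotonicity condition.

The results assume independent cases and assignment probabilities of comparable size, and I do not optimize constants. One regime under a common ranking remains open, as Section 3.4 explains.

### Related Literature

Mikusheva and Sun (2022) show that, without controls, consistent testing is possible exactly when the concentration parameter grows faster than the square root of the number of instruments. Theorem 3.1 gives this boundary when $K=1$ and determines how covariates change it. Kolesár (2013), Evdokimov and Kolesár (2018), Yap (2025), and Kolesár, Min, Wang and Zhang (2026) develop leave-out estimation and inference with heterogeneous effects, based on linear reduced forms. Yu (2026) extends the orthogonal score to general learned instruments and notes that his robust confidence sets do not address many weak instruments.

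The closest estimator is that of Boot and Nibbering (2024). They saturate the covariates and require at least two observations at each instrument value in each cell. With two examiners, my local tetrad differs from their estimator only in its cell weights. Theorem 3.1 shows when comparisons of this kind are optimal, including designs in which almost no cell meets their requirement.

Pairwise monotonicity is due to Imbens and Angrist (1994), and average monotonicity to Frandsen, Lefgren and Leslie (2023). Słoczyński (2020) and Blandhol et al. (2025) show how covariates can give linear IV estimands negative weights. My criterion follows the latter's notion of weak causality. The pooled tetrad is related to the one-pair-at-a-time comparisons that Goldsmith-Pinkham, Hull and Kolesár (2024) use to avoid contamination bias. These papers do not ask how monotonicity affects the attainable precision.

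Zeng, Balakrishnan, Han and Kennedy (2024) study minimax estimation of average treatment effects with many discrete covariates under unconfoundedness. Canonne, Diakonikolas, Kane and Stewart (2018) use four-observation statistics to test conditional independence, and I take the word *tetrad* from Graham (2017). Poisson moment matching and polynomial approximation are established tools (Jiao et al., 2015; Wu and Yang, 2016). Correcting unknown weights by higher-order U-statistics follows Robins et al. (2008). The new step in the lower bounds is to match moments within causal models whose effects have opposite signs.

Section 2 states the problem, Section 3 gives the results, and Section 4 concludes. Proofs are in the appendices.

## 2 Examiner IV Designs and the Sparse Cell Problem

We observe $n\ge4$ independent copies of $(X,Z,T,Y)$, with $X\in\{1,\dots,K\}$ and $Z\in\{1,\dots,J\}$. Throughout, $1\le K\le n$ and $2\le J\le n$. A case's *response type* is $G=(T(1),\dots,T(J))\in\{0,1\}^J$.

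**Assumption 2.1 (Identification).** $T=T(Z)$ and $Y=Y(T)$, with $Y(0),Y(1)\in[0,1]$. The vector $(G,Y(0),Y(1))$ is independent of $Z$ given $X$.

**Assumption 2.2 (Overlap).** For a known constant $\kappa\ge1$,

$$\max_{x,j}\Pr(X=x,Z=j)\le\kappa\min_{x,j}\Pr(X=x,Z=j).$$

Constants $c,C$, and those implicit in $\asymp$, depend only on $\kappa$ unless stated otherwise. Define

$$
\pi_j(x)=\Pr(Z=j\mid X=x),\qquad p_j(x)=\mathbb E[T\mid X=x,Z=j],\qquad m_j(x)=\mathbb E[Y\mid X=x,Z=j].
$$

Let $\Delta_{jk}=p_j-p_k$, $\Delta^Y_{jk}=m_j-m_k$ and $\gamma^Y(x,j)=m_j(x)-\mathbb E[Y\mid X=x]$. Call a type $g$ *present* in cell $x$ if $\Pr(G=g\mid X=x)>0$. The three monotonicity conditions are:

- **(S) Common ranking.** The types present in all the cells, taken together, are totally ordered coordinatewise.
- **(P) Pairwise monotonicity.** The types present in each cell are totally ordered coordinatewise.
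- **(A) Average monotonicity.** $\sum_j\pi_j(x)\gamma_0(x,j)g_j\ge0$ for every $g$ present in $x$.

Each condition implies the next. A type is *responsive* if its coordinates are not all equal. Let

$$\tau_{xg}=\mathbb E[Y(1)-Y(0)\mid X=x,G=g],$$

and let $\mathcal H$ be the smallest interval containing $\tau_{xg}$ for every responsive $g$ present in a cell $x$. Thus $\mathcal H$ is the set of averages of these effects with nonnegative weights. Under (A), $\theta_0\in\mathcal H$ (Sithole, 2026, Proposition 3.1).

Under a common ranking, I measure strength by the variance of average leniency,

$$
\bar D=\frac1{2J^2}\sum_{j,k}(\bar p_j-\bar p_k)^2,\qquad \bar p_j=\frac1K\sum_xp_j(x).
$$

Consider three classes of laws satisfying Assumptions 2.1 and 2.2:

- $\mathcal P_S(d)$ imposes (S) and $\bar D\ge d$.
- $\mathcal P_P(d)$ imposes (P) and $D\ge d$.
- $\mathcal P_A(d)$ imposes (A), $D\ge d$ and $\mathbb E[(\gamma^Y)^2]\le D$.

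Under (P), $|\Delta^Y_{jk}|\le|\Delta_{jk}|$, so the last restriction is automatic and $\mathcal P_P(d)\subset\mathcal P_A(d)$. The minimax error is

$$
\mathcal R_M(d)=\inf_{\hat\theta}\ \sup_{P\in\mathcal P_M(d)}\mathbb E\,\operatorname{dist}(\hat\theta,\mathcal H),\qquad M\in\{S,P,A\}.
$$

To see the difficulty, note that the numerator of $\theta_0$ averages $\gamma^Y\gamma_0$ with examiner weights $\pi_j(x)$. Estimating this product takes two cases from the same examiner and cell. In sparse cells, such pairs arrive at a rate proportional to $\pi_j(x)^2$, and there are too few observations to undo the extra factor. This reweighting can reverse the sign of the average. The results below determine when the reversal can be prevented.

## 3 Main Results: Causal Weights, Optimal Rates and Inference

### 3.1 The Estimators and Their Causal Interpretation

Take four distinct cases with

$$X_1=X_2,\qquad X_3=X_4,\qquad Z_1=Z_3.$$

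The first pair compares outcomes within a cell. The second supplies an independent measure of the examiner's relative leniency. Call the pattern *local* if it also requires $X_1=X_3$, and *pooled* otherwise. Call it a *tetrad* if it also requires $Z_2=Z_4$, and a *wedge* otherwise.

Let $\mathcal E$ be the event that the pattern holds. Let $\bar P$ be the law under which all cells and examiners are independent and uniform. Define $\hat N$ as the average, over ordered quadruples of distinct cases, of

$$
\frac{\mathbf 1_{\mathcal E}}{\bar P(\mathcal E)}\,(Y_1-Y_2)(T_3-T_4).\tag{3.1}
$$

Define $\hat D$ in the same way, with $T$ replacing $Y$. The estimator $\hat\theta$ is $\hat N/\hat D$ truncated to $[-1,1]$, and it is zero if $\hat D\le0$. Write $\mathcal N=\mathbb E\hat N$, $\mathcal D=\mathbb E\hat D$ and $\theta=\mathcal N/\mathcal D$.

The wedges are leave-out forms of the familiar residualized leniency measure. The tetrads hold both examiners fixed across the two comparisons.

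**Proposition 3.1 (Causal weights).** *Suppose Assumption 2.1 holds and $\mathcal D>0$. Assume (P) for a local pattern and (S) for a pooled pattern.*

1. *For tetrads, $\theta\in\mathcal H$, whatever the assignment probabilities.*
2. *For wedges, $\theta\in\mathcal H$ if $\max_j\pi_j(x)\le2\min_j\pi_j(x)$ in every cell.*
3. *Under Assumption 2.2, $\mathcal D\asymp D$ for local patterns and $\mathcal D\asymp\bar D$ for pooled patterns.*

**Proposition 3.2 (Sampling error).** *Under Assumptions 2.1 and 2.2 and the same monotonicity conditions,*

$$\operatorname{Var}(\hat N)+\operatorname{Var}(\hat D)\le C_*(\mathcal D/n+v^2),$$

*where $C_*$ depends only on $\kappa$ and $v$ is given by the table.*

| | Wedge | Tetrad |
|---|---|---|
| Local | $\sqrt{KJ}/n$ | $\sqrt{KJ}/n+K^{3/2}J/n^2$ |
| Pooled | $\sqrt J/n$ | $\sqrt J/n+KJ/n^2$ |

### 3.2 Pairwise Monotonicity

In the three theorems, $d\le d_0$ for a sufficiently small constant $d_0=d_0(\kappa)>0$.

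**Theorem 3.1 (Minimax error under pairwise monotonicity).** *For $0<d\le d_0$,*

$$
\mathcal R_P(d)\asymp\min\left\{1,\ \frac1{\sqrt{nd}}+\frac{\sqrt{KJ}}{nd}+\mathbf 1\{\kappa>2\}\,\frac{K^{3/2}J}{n^2d}\right\}.
$$

*The local wedge attains this rate when $\kappa\le2$, and the local tetrad attains it when $\kappa>2$.*

The first two terms are present even with constant effects and known assignment probabilities. The third comes from the combination of heterogeneous effects and unknown assignment probabilities. It exceeds the second when $K\sqrt J>n$, that is, when a typical cell has fewer than $\sqrt J$ cases.

If $K\sqrt J/n\to\infty$, the tetrad uses a vanishing fraction of the sample. For $\kappa>2$, the theorem shows that the remaining cases cannot improve the worst-case rate. It also shows that the factor of two in Proposition 3.1 is sharp: beyond it, no other estimator recovers the wedge's rate.

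### 3.3 Average Monotonicity and the Oracle Ratio

**Theorem 3.2 (Exact condition for consistency).** *Fix $\kappa>1$. Let $K,J,d$ vary with $n$, with $J\to\infty$ and $0<d\le d_0$. The following are equivalent.*

1. $\mathcal R_A(d)\to0$.
2. *$\theta_0$ has a uniformly consistent estimator over $\mathcal P_A(d)$.*
3. *$\theta_0$ has a uniformly consistent estimator over $\mathcal P_P(d)$.*
4. *For every fixed integer $k\ge2$,*

$$
A_k:=\frac{d^2n^k}{(KJ)^{k-1}}\longrightarrow\infty.\tag{3.2}
$$

The quantity $n^k/(KJ)^{k-1}$ is the order of the expected number of $k$-tuples that share an examiner and a cell. Pairwise monotonicity needs only pairs of pairs. Average monotonicity needs enough tuples of every size, because its sign guarantee is tied to the weights $\pi_j(x)$.

For fixed $d$, condition (3.2) says that $KJ\le n^{1+o(1)}$. When $KJ\ge n^{1+\epsilon}$, the proof constructs two families of models that cannot be reliably distinguished. Treatment helps every responsive group in one family and harms every such group in the other, by a margin depending only on $\epsilon$ and $\kappa$.

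Part 3 implies that no regression method can make the orthogonal estimator uniformly consistent for $\theta_0$ in this regime. Success requires further structure, such as smoothness across cells or known assignment probabilities.

Theorems 3.1 and 3.2 never link examiners across cells. They also apply when each cell has its own roster of $J$ examiners.

### 3.4 A Common Ranking

**Theorem 3.3 (Minimax error under a common ranking).** *Let $0<d\le d_0$. If $\kappa\le2$ or $K\sqrt J\le n$, then*

$$
\mathcal R_S(d)\asymp\min\left\{1,\ \frac1{\sqrt{nd}}+\frac{\sqrt J}{nd}\right\}.
$$

*The pooled wedge attains this rate in the first case, and the pooled tetrad in the second. In general the lower bound still holds, and the pooled tetrad attains the rate with $KJ/(n^2d)$ added.*

In the first two cases the covariates cost nothing in rate, although examiner effects may interact with them in any way that preserves the ranking. With a strong first stage, the estimator is root-$n$ consistent even when $J$ is proportional to $n$. I do not know whether the additional term is necessary when $\kappa>2$ and $K\sqrt J>n$.

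For scale, Sithole's patent sample has 12,919 cases, 77 examiners and 1,296 technology subclasses. Treating subclasses as cells gives $KJ\approx7.7n$ and $K\sqrt J\approx0.9n$. These cells are unbalanced, so the comparison indicates only orders of magnitude.

### 3.5 Inference with a Weak First Stage

For any of the four patterns, define

$$
\mathcal C=\left\{t\in[-1,1]:\ (\hat N-tb)^2+(\hat D-b)^2\le\frac{C_*}{\alpha}\Big(\frac bn+v^2\Big)\text{ for some }b\ge0\right\}.
$$

**Corollary 3.1 (Uniformly valid confidence sets).** *Suppose Assumption 2.2 and the hypotheses of Proposition 3.1(1) or (2) hold. With probability at least $1-\alpha$, the set $\mathcal C$ contains $\theta$ and has diameter at most*

$$C_\alpha\{(n\mathcal D)^{-1/2}+v/\mathcal D\},$$

*where $C_\alpha$ depends only on $\alpha$ and $\kappa$. Conversely, any interval that meets $\mathcal H$ with probability at least $0.9$ throughout $\mathcal P_P(d)$ or $\mathcal P_S(d)$ has worst-case expected length at least a constant times the corresponding lower bound in Theorem 3.1 or 3.3.*

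The construction does not use $d$, and coverage holds in finite samples however weak the first stage is. The critical value is conservative because it comes from Chebyshev's inequality.

### 3.6 Continuous Covariates

Now let $X\in[0,1]^r$, and impose Assumption 2.2 on the joint density of $(X,Z)$. Suppose that $p_j$, $m_j$, $\mathbb E[T\mid X]$ and $\mathbb E[Y\mid X]$ are Hölder with exponent $s\le1$ and constant one. Define $\mathcal H$ by the essential bounds of the effects. In this subsection, constants may also depend on $r$ and $s$. Let

$$d_*=(J/n^2)^{2s/(4s+r)}.$$

**Corollary 3.2 (Identification boundaries with continuous covariates).** *Let $n\to\infty$.*

1. *If $s\ge r/4$, then $\mathcal R_P(d)\to0$ if and only if $d/d_*\to\infty$.*
2. *Let $\kappa>1$ and $J\to\infty$. Then $\mathcal R_A(d)\to0$ if $d/\{d_*+(J/n)^{2s/r}\}\to\infty$. It stays bounded away from zero if $d\le n^{-\epsilon}(J/n)^{2s/r}$ for some fixed $\epsilon>0$.*

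For fixed $J$, $d_*$ is the classical nonparametric detection rate (Ingster and Suslina, 2003). If $J\asymp n$ and $s\ge r/4$, pairwise monotonicity tolerates any first stage of larger order than $n^{-2s/(4s+r)}$. Average monotonicity tolerates no polynomial decay.

## 4 Conclusion

With sparse cells, the monotonicity condition determines how much data an examiner design needs. A common ranking allows comparisons to be pooled across cells. Pairwise monotonicity confines them to a cell, and Theorem 3.1 gives the resulting minimax rate. Under average monotonicity, uniformly consistent estimation ends once examiner–cell combinations outnumber cases by a power of $n$. The oracle ratio has the same limit, even when other causal averages remain estimable.

## Appendix A: Auxiliary Results

Write $u_{xj}=KJ\Pr(X=x,Z=j)$ and $\bar u_x=J^{-1}\sum_ju_{xj}$. Both lie in $[1/\kappa,\kappa]$. The pairwise formula for a variance gives

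$$
D\asymp\frac1{KJ^2}\sum_{x,j,k}\Delta_{jk}(x)^2,\qquad 
\mathbb E[(\gamma^Y)^2]\asymp\frac1{KJ^2}\sum_{x,j,k}\Delta^Y_{jk}(x)^2.\tag{A.1}
$$

### A.1 Variance of Pattern Statistics

I allow patterns on $k\ge4$ cases. Such a pattern extends one of the four in Section 3.1, and each extra case is required to share either $X_1$ or $(X_1,Z_1)$. The kernel is still (3.1). For $S\subset\{1,\dots,k\}$, let $\mathcal E_S$ be the equalities that $\mathcal E$ implies among the cases in $S$. Write $\bar P(\mathcal E_S)=K^{-a_S}J^{-b_S}$.

**Lemma A.1.** *Under Assumption 2.2, for $n\ge k$,*

$$
\operatorname{Var}(\hat N)+\operatorname{Var}(\hat D)\le C_k\sum_{S\ne\emptyset}\zeta_S\frac{K^{a_S}J^{b_S}}{n^{|S|}}.
$$

*Here $\zeta_S=1$ if $S$ meets both $\{1,2\}$ and $\{3,4\}$, and $\zeta_S=D+\mathbb E[(\gamma^Y)^2]$ otherwise. For the two pooled patterns under (S), the latter value may be replaced by $\bar D$.*

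*Proof.* Let $h$ be the kernel and $W_S$ the observations indexed by $S$. The decomposition of Hoeffding (1948) bounds the variance by

$$C_k\sum_{S\neq\emptyset}n^{-|S|}\,\mathbb E\big[\mathbb E(h\mid W_S)^2\big].$$

Let $V_S$ collect the cells and examiners in $S$. The law of the cells and examiners has density at most $\kappa^k$ relative to $\bar P$. Also, $\bar P(\mathcal E\mid V_S)=\mathbf 1_{\mathcal E_S}\bar P(\mathcal E)/\bar P(\mathcal E_S)$. Therefore

$$
|\mathbb E(h\mid W_S)|\le\kappa^k\frac{\mathbf 1_{\mathcal E_S}}{\bar P(\mathcal E_S)}\,\bar{\mathbb E}[\phi\mid\mathcal E,V_S],
$$

where $\phi=1$ is always valid. If $S$ misses $\{3,4\}$, integrating out $T_3-T_4$ permits $\phi=|\Delta_{Z_3Z_4}(X_3)|$. If $S$ misses $\{1,2\}$, we may use $|\Delta^Y_{Z_1Z_2}(X_1)|$ for $\hat N$ and $|\Delta_{Z_1Z_2}(X_1)|$ for $\hat D$.

Squaring and applying Jensen's inequality gives

$$\mathbb E[\mathbb E(h\mid W_S)^2]\le C_kK^{a_S}J^{b_S}\,\bar{\mathbb E}[\phi^2\mid\mathcal E].$$

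Given $\mathcal E$, each of $(X_1,Z_1,Z_2)$ and $(X_3,Z_3,Z_4)$ is uniform under $\bar P$. Equation (A.1) now proves the first claim.

In a pooled pattern, the cell of the omitted pair is independent of $V_S$ and of the examiners, so it can be averaged out before squaring. Under (S), $K^{-1}\sum_x|\Delta_{jk}(x)|=|\bar p_j-\bar p_k|$ and $|\Delta^Y_{jk}|\le|\Delta_{jk}|$. This proves the second claim. ∎

### A.2 Reduced Forms Generated by Causal Models

For binary $(T,Y)$, put $e_1=2(2T-1)$ and $e_2=4T(2Y-1)$. These functions are orthogonal and have mean zero under the uniform law. Let $Q_{y,z}$ have density $1+ye_1+ze_2$ relative to that law. It is characterized by

$$
\mathbb ET=\tfrac12+y,\qquad \mathbb E[(Y-\tfrac12)T]=z,\qquad\mathbb E[(Y-\tfrac12)(1-T)]=0.
$$

**Lemma A.2.** *Consider a list of types $g$ with masses $\rho_g\ge0$ and effects $|\tau_g|\le1/2$. Suppose that*

$$y_j-\sum_g\rho_gg_j\qquad\text{and}\qquad z_j-\sum_g\rho_g\tau_gg_j$$

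*do not depend on $j$, and that $\sum_g\rho_g$, $|y_j|$ and $|z_j|$ are at most $1/20$. Then some model satisfying Assumption 2.1 makes examiner $j$ generate $Q_{y_j,z_j}$. Its responsive types come from the list, and their effects are averages of the listed effects.*

*Proof.* Give the listed type $g$ probability $\rho_g$ and potential outcome means $1/2$ and $1/2+\tau_g$. Give always-takers probability

$$\rho_*=\tfrac12+y_j-\sum_g\rho_gg_j\in[0.4,0.55],$$

and set their treated mean to $\frac12+(z_j-\sum_g\rho_g\tau_gg_j)/\rho_*$, which lies in $[0,1]$. The remaining cases are never-takers with untreated mean $1/2$. The three moments characterizing $Q_{y_j,z_j}$ follow. ∎

In particular, suppose the $y_j$ and $z_j$ are small and $z_j$ is a function of $y_j$ with slopes in $[-1/2,1/2]$. Use the threshold types $g_j=\mathbf 1\{y_j>t\}$, with masses equal to the gaps between adjacent values of $y$. The resulting model satisfies (P), and its effects are the slopes between adjacent values.

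### A.3 A Testing Bound

Let $\mu$ be the uniform measure on the sample space, scaled to give each examiner–cell combination mass

$$\nu=100\kappa n/(KJ).$$

Let $L_w$ be the likelihood ratio of a Poisson process with intensity $(1+w)\mu$ to one with intensity $\mu$. Norms of likelihood ratios are $L^2$ norms under the latter process, and norms of $w$ are in $L^2(\mu)$. The Poisson generating functional gives $\langle L_w,L_{w'}\rangle=\exp\langle w,w'\rangle$. Hence, for finite linear combinations,

$$
\Big\|\sum_ic_iL_{w^{(i)}}\Big\|^2=\sum_{l\ge0}\frac1{l!}\Big\|\sum_ic_i\,(w^{(i)})^{\otimes l}\Big\|^2.\tag{A.2}
$$

Select $M$ disjoint, identical subsets of the sample space, called *units*, and set $w=0$ elsewhere. On a unit, let $(w_0,w_1,w_2)$ be a random triple of functions taking finitely many values. Put

$$w(y,z)=w_0+yw_1+zw_2.$$

For $q,\delta>0$, define priors $\Pi_+$ and $\Pi_-$ under which the units are independent.

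- With probability $0.01$, a unit is *inactive* and has $w=0$.
- Otherwise it has $w=w(s_1q,s_2q\delta)$. The signs $(s_1,s_2)$ are independent of the triple and uniform subject to $s_1s_2=\pm1$ under $\Pi_\pm$.

The law of an observation is proportional to $(1+w)\mu$. In every construction, each examiner–cell combination has mass at least $\nu/\kappa$. By Markov's inequality, at least half of the units are active with probability at least $0.98$.

Let $F(y,z)=\mathbb E L_{w(y,z)}$, where the expectation is over the triple, and define

$$
\Psi=\frac14\sum_{s_1,s_2}s_1s_2F(s_1q,s_2q\delta)=\frac14\int_{-q}^q\!\int_{-q\delta}^{q\delta}\partial_y\partial_zF\,dz\,dy.\tag{A.3}
$$

**Lemma A.3.** *Suppose $M\|\Psi\|^2\le1/20000$. Suppose also that, with probability at least $0.9$ under each prior, the law belongs to a class $\mathcal P$ and the target lies above $t+\tau$ under $\Pi_+$ and below $t-\tau$ under $\Pi_-$. The target may be a point or an interval.*

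*Then every estimator is at distance at least $\tau$ from the target with probability at least $0.3$, for some law in $\mathcal P$. Every interval that meets the target with probability at least $0.9$ throughout $\mathcal P$ has worst-case expected length at least $\tau/2$.*

*Proof.* On one unit, the two mixture densities differ by $0.99\cdot2\Psi$, and each is at least $0.01$. Their $\chi^2$ divergence is at most $400\|\Psi\|^2$. Additivity of Kullback–Leibler divergence and Pinsker's inequality bound the total variation between the full experiments by $0.1$.

The total intensity is at least $100n$, so the process has at least $n$ points with probability above $0.98$. On that event, $n$ points selected at random form an i.i.d. sample from the normalized law.

The test that compares an estimator with $t$ errs with probability at least $0.45$ under one of the priors. Removing the exceptional events, of total probability at most $0.12$, proves the first claim.

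For the second claim, under $\Pi_+$ the probability that no exceptional event occurs and the interval reaches $t+\tau$ is at least $0.79$. By the total variation bound, the interval reaches $t-\tau$ with probability at least $0.69$. Both happen with probability at least $0.48$. ∎

I will repeatedly use one elementary bound. If $w(y,z)$, $w_1$ and $w_2$ have norms at most $B$, then $w(y,z)^{\otimes l}$ and its derivatives $\partial_y$, $\partial_z$ and $\partial_y\partial_z$ have norms at most $l^2B^l$.

## Appendix B: Proofs for Section 3

### B.1 Proof of Proposition 3.1

Let $\rho_{xg}=\Pr(G=g\mid X=x)$. Assumption 2.1 gives

$$
\Delta_{jk}(x)=\sum_g\rho_{xg}(g_j-g_k),\qquad\Delta^Y_{jk}(x)=\sum_g\rho_{xg}\tau_{xg}(g_j-g_k).
$$

Thus $\mathcal N=\sum_{x,g}\rho_{xg}\omega_{xg}\tau_{xg}$ and $\mathcal D=\sum_{x,g}\rho_{xg}\omega_{xg}$. Up to a common positive factor,

$$
\omega_{xg}=\sum_{x',j,k,k'}u_{xj}u_{xk}u_{x'j}u_{x'k'}(g_j-g_k)\Delta_{jk'}(x').
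$$

The sum is restricted to $x'=x$ for local patterns and to $k'=k$ for tetrads. Types that are not responsive receive zero weight.

For tetrads, the ordering of types implies $\Delta_{jk}(x')\ge0$ whenever $g_j>g_k$. Every summand is nonnegative, which proves part 1.

For wedges, sum over $k,k'$ and expand $p(x')$ in types. This expresses $\omega_{xg}$ as a nonnegative combination of terms

$$
W=\sum_j\pi_j\pi_j'\{\mathbf 1_A(j)-a\}\{\mathbf 1_B(j)-b\},\qquad a=\pi(A),\quad b=\pi'(B),
$$

where $\pi=\pi(x)$, $\pi'=\pi(x')$, and the sets $A,B$ are nested. By symmetry, take $B\subset A$. Let $\underline\pi$ and $\underline\pi'$ be the smallest coordinates of $\pi$ and $\pi'$. Splitting the sum over $B$, $A^c$ and $A\setminus B$ gives

$$
W\ge b(1-a)\Big\{(1-b)\underline\pi+a\underline\pi'-\sum_{j\in A\setminus B}\pi_j\pi'_j\Big\}.
$$

The last sum is at most $2\underline\pi(1-b)$ and also at most $2\underline\pi'a$. It is therefore at most their average, and $W\ge0$. This proves part 2.

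For part 3, the denominators of the local wedge and local tetrad are

$$
\frac1{KJ}\sum_{x,j}\bar u_x^2u_{xj}^2\gamma_0(x,j)^2
\qquad\text{and}\qquad
\frac1{KJ^2}\sum_{x,j,k}u_{xj}^2u_{xk}^2\Delta_{jk}(x)^2 .
$$

Both are of order $D$.

For the pooled patterns, put $\ell_{jk}=K^{-1}\sum_xu_{xj}u_{xk}\Delta_{jk}(x)$. Under (S), $\ell_{jk}$ has the same sign and order as $\bar p_j-\bar p_k$. The tetrad has $\mathcal D=J^{-2}\sum_{j,k}\ell_{jk}^2\asymp\bar D$.

The wedge has $\mathcal D=J^{-1}\sum_j\ell_j^2$, where $\ell_j=J^{-1}\sum_k\ell_{jk}$. Jensen's inequality gives $\mathcal D\le C\bar D$. By antisymmetry, $\sum_j\ell_j=0$ and

$$
\frac1J\sum_j\ell_j\bar p_j=\frac1{2J^2}\sum_{j,k}\ell_{jk}(\bar p_j-\bar p_k)\ge c\bar D.
$$

Cauchy–Schwarz bounds the left side by $(\mathcal D\bar D)^{1/2}$, so $\mathcal D\ge c\bar D$. ∎

### B.2 Proof of Proposition 3.2

Apply Lemma A.1. Sets that miss one of the two pairs contribute at most $C\mathcal D(1/n+K/n^2)\le C\mathcal D/n$. The remaining sets contribute at most constant multiples of the following terms.

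| Pattern | Size 2 | Size 3 | Size 4 |
|---|---|---|---|
| Local wedge | $KJ/n^2$ | $K^2J/n^3$ | $K^3J/n^4$ |
| Local tetrad | $KJ/n^2$ | $K^2J/n^3$ | $K^3J^2/n^4$ |
| Pooled wedge | $J/n^2$ | $KJ/n^3$ | $K^2J/n^4$ |
| Pooled tetrad | $J/n^2$ | $KJ/n^3$ | $K^2J^2/n^4$ |

Since $K\le n$, each row is at most $Cv^2$. ∎

### B.3 Proof of Theorem 3.1

**Upper bound.** For any numbers $N_0$ and $D_0>0$ with $|N_0|\le D_0$,

$$
|\hat\theta-N_0/D_0|\le4\,\frac{|\hat N-N_0|+|\hat D-D_0|}{D_0}.\tag{B.1}
$$

If $|\hat D-D_0|\ge D_0/2$, the right side is at least two. Otherwise the inequality follows by subtracting the two ratios. Apply it with $(N_0,D_0)=(\mathcal N,\mathcal D)$ and use Propositions 3.1 and 3.2.

For the lower bound, I establish each term separately. In each construction $q=C\sqrt d$, and $d_0$ is small enough for Lemma A.2 to apply.

**First term.** Use uniform assignment and divide the examiners into pairs. In every cell, give the members of a pair $y_j=q$ and $y_j=-q$. An unpaired examiner has $y_j=0$.

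Compare the laws with $z_j=\delta y_j$ and $z_j=-\delta y_j$. Both satisfy (S) and have $D=\bar D\ge2q^2/3$. All their responsive effects equal $\delta$ and $-\delta$, respectively. Their Kullback–Leibler divergence in $n$ observations is at most $Cnq^2\delta^2$.

Taking $\delta=c\min\{1,(nd)^{-1/2}\}$ makes the total variation at most $0.1$. The testing argument in Lemma A.3 gives the first term.

**Second term.** If $nd>KJ$, this term is smaller than the first. Otherwise $\nu q^2\le C$. Let a unit be a pair of examiners in one cell. Set $w_0=0$, with $(w_1,w_2)=(e_1,e_2)$ on one examiner and $(w_1,w_2)=-(e_1,e_2)$ on the other.

Under $\Pi_\pm$, every examiner has $z_j=\pm\delta y_j$. Thus (P) holds and all responsive effects equal $\pm\delta$. When at least half of the units are active, $D\ge q^2/3$. Since $w_1$ and $w_2$ are orthogonal,

$$
\|\Psi\|^2=\sinh(q^2\|w_1\|^2)\,\sinh(q^2\delta^2\|w_2\|^2)\le C\nu^2q^4\delta^2.
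$$

Hence $M\|\Psi\|^2\le Cn^2d^2\delta^2/(KJ)$. Lemma A.3 applies with $\delta=c\min\{1,\sqrt{KJ}/(nd)\}$.

**Third term.** Let $\kappa>2$. The ratio of the third term to the second is $K\sqrt J/n\le K$. We may therefore assume that $K\sqrt J>n$ and that $K$ exceeds a large constant. Then $J\nu^2\le C$, and $J\nu\ge1$ because $K\le n$.

I first construct three kinds of examiner for which the wedge has no signal. For small $a>0$, define

$$
f=(a,\,1-2a,\,a),\qquad\xi=(a-1,\,a,\,a),\qquad\xi'=(-a,\,-a,\,1-a).
$$

Both $\xi$ and $\xi'$ have mean zero under the probability vector $f$. For small $\epsilon>0$, put

$$y^0=\xi'+\epsilon\xi,\qquad z^0=\xi+\epsilon\xi'.$$

These vectors are strictly increasing, and the two slopes of $z^0$ against $y^0$ are $1/\epsilon$ and $\epsilon$. The products $y^0_iz^0_i$ have signs $(+,-,+)$. As $\epsilon\to0$,

$$
t:=\frac{f_1y^0_1z^0_1+f_3y^0_3z^0_3}{f_2|y^0_2z^0_2|}\longrightarrow\frac{2(1-a)}{1-2a}.
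$$

Because $\kappa>2$, we can fix $a$ and $\epsilon$ so that $1<t\le\kappa$. Take $u\propto(1,t,1)$, scaled so that $\sum_if_i/u_i=1$. Let an examiner be of kind $i$ with probability $f_i/u_i$. Then

$$
\mathbb Eu=1,\qquad\mathbb E[uy^0]=\mathbb E[uz^0]=0,\qquad\mathbb E[u^2y^0z^0]=0.\tag{B.2}
$$

Let a unit be a whole cell. Draw its examiners' kinds independently, and set

$$w_0=u-1,\qquad w_1=uy^0e_1,\qquad w_2=uz^0e_2.$$

Assumption 2.2 holds because the value one, used in inactive cells, lies within the range of $u$. By Lemma A.2, the model satisfies (P). Its responsive effects lie in $[\epsilon\delta,\delta/\epsilon]$ under $\Pi_+$ and in the negative of this interval under $\Pi_-$.

The variables $J^{-2}\sum_{j,k}\Delta_{jk}(x)^2$ are independent across cells, bounded by $Cq^2$, and have mean at least $cq^2$. By (A.1) and Chebyshev's inequality, $D\ge cq^2$ with probability at least $0.9$.

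Independence of the kinds gives $F=\prod_{j=1}^J(1+\phi_j)$. Here $1+\phi_j$ is the averaged likelihood ratio for examiner $j$. The $\phi_j$ are independent and have mean zero under the reference process.

On one examiner, $\|w\|^2\le C\nu$. The first three identities in (B.2) give $\mathbb Ew(y,z)=0$, so the expansion (A.2) of $\phi_j$ starts at $l=2$. Consequently $\phi_j$, $\partial_y\phi_j$, $\partial_z\phi_j$ and $\partial_y\partial_z\phi_j$ have squared norms at most $C\nu^2$. The last identity in (B.2) gives

$$
\partial_y\partial_z\mathbb E[w^{\otimes2}]=\mathbb E[u^2y^0z^0]\,(e_1\otimes e_2+e_2\otimes e_1)=0.
$$

Hence $\|\partial_y\partial_z\phi_j\|^2\le C\nu^3$. Products of the $\phi_j$ over different sets of examiners are orthogonal, as are their derivatives. Therefore

$$
\|\partial_y\partial_zF\|^2\le CJ\nu^3+\sum_{l\ge2}\binom Jl l^4(C\nu^2)^l\le CJ^2\nu^4,
$$

where the last step uses $J\nu^2\le C$ and $J\nu\ge1$. Equation (A.3) now gives

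$$M\|\Psi\|^2\le C\,\frac{n^4d^2\delta^2}{K^3J^2}.$$

Lemma A.3 applies with $\delta=c\min\{1,K^{3/2}J/(n^2d)\}$ and $\tau=\epsilon\delta$. ∎

### B.4 Proof of Theorem 3.2

**Condition 4 implies conditions 1–3.** Extend the local wedge by $i$ cases that share $(X_1,Z_1)$ and $i'$ cases that share $X_1$. The resulting numerator has mean

$$
\frac1{KJ}\sum_{x,j}u_{xj}^{2+i}\,\bar u_x^{2+i'}\,\gamma^Y(x,j)\gamma_0(x,j).
$$

Fix $\epsilon>0$. By the Weierstrass theorem, some polynomial $Q$ satisfies

$$|u\bar u^2Q(u,\bar u)-1|\le\epsilon\quad\text{on }[1/\kappa,\kappa]^2.$$

Combine the extended numerators using the coefficients of $Q$, and do the same for the denominators. Since $\mathbb E[(\gamma^Y)^2]\le D$, the two combinations have biases at most $\epsilon D$ for $\mathbb E[Y\gamma_0]$ and $D$.

In Lemma A.1, $a_S,b_S\le|S|-1$. The variances are therefore at most

$$
C_\epsilon\Big\{\frac Dn+\sum_{k=2}^{k_\epsilon}\frac{d^2}{A_k}\Big\},
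$$

where $C_\epsilon$ and $k_\epsilon$ do not depend on $n$. Since $A_2\to\infty$ implies $nd\to\infty$, these variances are $o(D^2)$ uniformly. By (B.1), the limiting worst-case error for $\theta_0$ is at most $8\epsilon$. This proves condition 2. Conditions 1 and 3 follow from $\theta_0\in\mathcal H$ and $\mathcal P_P(d)\subset\mathcal P_A(d)$.

**Reduction of the converse.** Suppose condition 4 fails. If $A_2$ is bounded along a subsequence, Theorem 3.1 rules out conditions 1 and 3, and hence condition 2.

Otherwise $A_2\to\infty$, while some $A_k=A_2\{n/(KJ)\}^{k-2}$ is bounded along a subsequence. Along it, $\nu\to0$ and $A_{k+1}\to0$. After increasing $k$ by one, we may assume

$$\nu\to0,\qquad A_k\to0,\qquad k\ge3\text{ fixed}.$$

Constants may now depend on $k$.

**A block of examiners.** Choose distinct rational numbers $\lambda_1,\dots,\lambda_{k-1}\in[1,\kappa]$. The matrix $(\lambda_i^t)_{1\le t,i\le k-1}$ is invertible, so there are integers $\beta_i$ with

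$$\sum_i\beta_i\lambda_i>0,\qquad\sum_i\beta_i\lambda_i^t=0\quad(2\le t\le k-1).$$

Form a *group* containing $|\beta_i|$ pairs of examiners with assignment rate $u\propto\lambda_i$, for each $i$. Give the members of such a pair the signs $(a,b)=\pm(1,\operatorname{sign}\beta_i)$. Scale $u$ to have average one. Summing over the group, for some $\eta\in(0,1]$,

$$
\begin{gathered}
\sum u^ta=\sum u^tb=0\quad(t\ge1),\\
\sum u^tab=0\quad(2\le t\le k-1),\qquad\sum uab=\eta\sum u.
\end{gathered}\tag{B.3}
$$

Fix an integer $R\ge1+1/\eta$. A *block* consists of $R$ such groups. For large $J$, disjoint blocks cover at least half of the examiners in every cell. Use these blocks as units, and assign the attributes within each block by a uniform random permutation. Set

$$w_0=u-1,\qquad w_1=uae_1,\qquad w_2=ube_2,\qquad q=2\sqrt d,\qquad\delta=1/8.$$

**The priors are close.** Consider an entry of $\mathbb E[(1+w(y,z))^{\otimes l}]$ with $l\le k-1$. It is an average over injective assignments of attributes to examiners. By inclusion–exclusion, it is a polynomial in block sums of the form

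$$
\sum\ \prod_{i=1}^t u\,\{1+yae_1(o_i)+zbe_2(o_i)\},\qquad1\le t\le l,
$$

where the $o_i$ are values of $(T,Y)$.

Since $a^2=b^2=1$, each product equals $u^t(c_0+c_1a+c_2b+c_3ab)$. The coefficient $c_0$ is even in $y$ and in $z$, and $c_3=0$ when $t=1$. By (B.3), the block sum is $c_0\sum u^t$.

It follows that $\mathbb E[w(y,z)^{\otimes l}]$ is even in $y$ for $l\le k-1$, so these orders make no contribution to $\Psi$. Applying (A.2) and the integral formula (A.3) to the remaining orders gives

$$
M\|\Psi\|^2\le KJq^4\delta^2\sum_{l\ge k}\frac{l^4(C\nu)^l}{l!}\le CA_k\longrightarrow0.\tag{B.4}
$$

**The models satisfy average monotonicity.** Under $\Pi_+$, absorb the common sign of each block into $(a,b)$. This preserves (B.3). Examiners in active blocks have $(y_j,z_j)=(qa_j,q\delta b_j)$, and all others have $(0,0)$. Thus $\gamma_0=y_j$ and $\gamma^Y=z_j$, so $\mathbb E[(\gamma^Y)^2]\le D$. When at least half of the blocks are active, $D\ge q^2/4=d$.

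Fix a cell containing an active block. Describe a type on the active blocks by a sign vector $\sigma$, with $g=(1+\sigma)/2$. For $l=1,\dots,R$, let $\sigma^{(l)}$ equal $-a$ on the $l$th group of each active block and $b$ on the other groups. Put $\tau=\delta/(R-1)$ and use the following list.

| Type | Mass divided by $2q$ | Effect |
|---|---|---|
| $\sigma^{(l)}$, for each $l$ | $1/R$ | $(R+1)\tau$ |
| $\min(a,-b)$ | $1-1/R$ | $\tau$ |
| $\max(a,-b)$ | $1-1/R$ | $\tau$ |
| $a$ | $2/R$ | $\tau$ |

Split each type into two equally likely halves. One half is treated by every examiner outside the active blocks, and the other by none of them.

We have

$$\frac1R\sum_l\sigma^{(l)}=\Big(1-\frac1R\Big)b-\frac aR,\qquad\min(a,-b)+\max(a,-b)=a-b.$$

The sign vectors, weighted by the second column, therefore sum to $a$. When weighted by their effects as well, they sum to $\tau a+\tau\{(R-1)b-a\}=\delta b$. Both sums are zero outside the active blocks. The total mass is $6q$ and all effects are at most $3\delta$, so Lemma A.2 applies.

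Average monotonicity requires $\sum ua\sigma\ge0$ over the active blocks. For $\sigma^{(l)}$, this sum is a positive multiple of $(1-1/R)\eta-1/R\ge0$. For $\min(a,-b)$, the product $a\sigma$ equals one wherever $a=-1$, and these examiners carry half of the total $u$. The sum is therefore nonnegative. The same argument, using $a=1$, covers $\max(a,-b)$. The type $a$ is immediate.

Thus, with probability at least $0.98$ under $\Pi_+$, the law lies in $\mathcal P_A(d)$ and all responsive effects are at least $\tau$. Under $\Pi_-$, reverse the sign of $z$ and of every effect. Lemma A.3 and (B.4) rule out condition 1, and hence condition 2.

**The oracle ratio under pairwise monotonicity.** Keep the same blocks, but take

$$w_1=2uae_1,\qquad w_2=ub(e_1+e_2/4),\qquad\delta=1.$$

The proof of (B.4) used no property of $e_1,e_2$ other than boundedness, so (B.4) still holds. After absorbing the signs, an active examiner has

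$$y=q(2a+b),\qquad z=qb/4,$$

and $\sum uab=\pm\eta\sum u$ under $\Pi_\pm$.

Including the point $(0,0)$, $z$ is a function of $y$ with adjacent slopes $\pm1/4$. Hence (P) holds. When at least half of the blocks are active, $D\ge d$ and

$$\theta_0=\frac{1\pm2\eta}{4(5\pm4\eta)}\qquad\text{under }\Pi_\pm.$$

These two values differ by a positive constant. Lemma A.3 rules out condition 3. ∎

### B.5 Proof of Theorem 3.3

The upper bounds follow from (B.1) and Propositions 3.1 and 3.2. When $K\sqrt J\le n$, we have $KJ/n^2\le\sqrt J/n$.

The first construction in Section B.3 satisfies (S) and gives the term $(nd)^{-1/2}$. This term dominates if $nd>J$.

Otherwise, repeat the second construction with each unit consisting of a pair of examiners across all cells. The ranking is then common, and $\bar D\ge q^2/3$ when at least half of the units are active. There are at most $J$ units, and $K\nu$ replaces $\nu$. Thus $M\|\Psi\|^2\le Cn^2d^2\delta^2/J$, and Lemma A.3 gives the second term. ∎

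### B.6 Proof of Corollary 3.1

By Proposition 3.2 and Chebyshev's inequality, $(t,b)=(\theta,\mathcal D)$ satisfies the defining inequality with probability at least $1-\alpha$. Work on this event and put

$$e(b)=\{C_*(b/n+v^2)/\alpha\}^{1/2}.$$

For any other feasible pair $(t,b)$, both $|b-\mathcal D|$ and $|tb-\mathcal N|$ are at most $e(b)+e(\mathcal D)$. Since $v\ge1/n$, the first inequality implies $b\le C_\alpha(\mathcal D+v)$. Therefore

$$
\mathcal D|t-\theta|\le2\{e(b)+e(\mathcal D)\}\le C_\alpha\big(\sqrt{\mathcal D/n}+v\big).
$$

The lower bounds on length follow from the second conclusion of Lemma A.3, applied to the constructions in Sections B.3 and B.5. ∎

### B.7 Proof of Corollary 3.2

Partition $[0,1]^r$ into $K=h^{-r}$ cubes and treat the cubes as cells. Assumption 2.2 is preserved. The cell versions of $\Delta_{jk}$, $\Delta^Y_{jk}$, $\gamma_0$ and $\gamma^Y$ differ from the original functions by at most $Ch^s$. Lemma A.1 still applies, because its first claim concerns only the observed law.

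For sufficiency in part 1, take

$$K\asymp(n^2/J)^{r/(4s+r)},$$

rounding $1/h$ down to an integer. Then $h^{2s}\asymp\sqrt{KJ}/n\asymp d_*$. The condition $s\ge r/4$ gives $K\sqrt J\le n$.

In the means of the local tetrad, replace the cell contrasts by the original contrasts and integrate over each cube. This changes the means by at most $C(h^s\sqrt D+h^{2s})=o(D)$. The resulting denominator is of order $D$, and the resulting ratio lies in $\mathcal H$ by (P). Lemma A.1 bounds the sampling error by $o(D)$, so (B.1) proves consistency.

For sufficiency in part 2, take

$$K\asymp\min\{(n^2/J)^{r/(4s+r)},\,n/J\},$$

again rounding $1/h$ down. Then $h^{2s}=o(d)$, $KJ\le n$ and $A_k\ge A_2\to\infty$. The cell versions of $\mathbb E[\gamma^Y\gamma_0]$ and $\mathbb E[\gamma_0^2]$ are within $o(D)$ of the originals. The polynomial estimator in Section B.4 is therefore consistent for $\theta_0$.

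For the lower bounds, multiply $e_1$ and $e_2$ by $\psi(x)$, the distance from $x$ to the boundary of its cube divided by $h$. Take $q=ch^s$. In the second construction of Section B.3 and the average monotonicity construction of Section B.4, this makes $p_j$ and $m_j$ Hölder with constant one. The two regressions on $X$ alone are constant.

Apply Lemma A.2 at each $x$, with $q\psi(x)$ in place of $q$. The effects are unchanged, and the strength is of order $h^{2s}$. The divergence bounds continue to hold with $d$ replaced by $q^2$, since $\psi$ is bounded and $\psi e_1$ and $\psi e_2$ remain orthogonal. Neither bound used $K\le n$.

If $d\le Bd_*$ along a subsequence for a constant $B$, take $h^{2s}$ to be a sufficiently large multiple of $d_*$. Then $\sqrt{KJ}/(nq^2)\asymp1$ and $\nu q^2$ is bounded. The second construction of Section B.3 gives a positive constant lower bound, which completes part 1.

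If $d\le n^{-\epsilon}(J/n)^{2s/r}$, take $h^{2s}$ to be a sufficiently large multiple of this bound. Then $\nu\asymp n^{-\epsilon r/(2s)}$, so $KJ\nu^k\to0$ for a large fixed $k$. Equation (B.4) and Lemma A.3 complete part 2. ∎
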